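# Proof of Self-Binding in Ultracold Gases of Dipolar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave shielding has turned polar molecules into stable quantum gases with strong, tunable interactions. Sodium–cesium (NaCs) molecules were recently seen to form self-bound droplets once the microwave ellipticity exceeds about $3.5^\circ$ [1], and quantum Monte Carlo simulations near the experimental molecule number place the onset at $2.5^\circ$–$3^\circ$ [2,3]. However, the limit of large molecule number has been accessible only to approximate theories. In this work, we analyze the many-body Schrödinger equation with the interaction of Ref. [1] without approximation. We prove that it has a sharp zero-temperature transition from a gas to a self-bound phase with extensive binding energy, at a critical ellipticity $0<\xi_c<1.9^\circ$. Below $\xi_c$, no number of molecules can bind. Binding is guaranteed as soon as the dipolar attraction exceeds the scattering length by any amount $\delta>0$. Of order $\delta^{-9/2}$ molecules then suffice, and the binding energy per molecule is at least of order $\delta^3$. These results extend self-binding to ellipticities below the observed and simulated onsets and establish it as an exact property of the microscopic model.

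## Introduction

Self-bound matter needs an attraction that overcomes zero-point motion and a repulsion that prevents collapse. In dilute atomic droplets, this balance is described by mean-field theory with the Lee–Huang–Yang (LHY) correction [4,5]. For shielded molecules, the core radius, scattering length and dipolar length are comparable, and the validity of that description is in question [6].

Zhang *et al.* observed droplets of NaCs molecules and left open both their stabilization mechanism and the nature of the transition [1]. Simulations of 1,200–1,500 molecules have since reproduced the droplets [2,3]. Extended Gross–Pitaevskii theory [7] and variational calculations for related potentials [8] have provided approximate phase diagrams. Rigorous work covers dipolar gases with rescaled weak interactions and the extended Gross–Pitaevskii functional [9], gases with a small attraction of finite range [10], and the LHY energy of hard spheres [11,12]. However, to our knowledge, a transition from a gas to a self-bound phase has not been derived from the Hamiltonian of dipolar bosons.

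Here, we prove that this transition exists for the full anisotropic potential of Ref. [1]. We show that the shielding core saturates the energy, that zero-point motion prevents all binding at small ellipticity, and that sufficiently large samples are bound at every ellipticity from $1.9^\circ$ upward. The work is entirely analytical, and all proofs are given in the Methods.

## Shielded Dipolar Interactions

We set $\hbar=m=1$ and measure lengths in units of $a_6=3{,}200\,a_0$. In free space, $N$ bosonic molecules are described by

$$
H_N=T+\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad U=\frac{A}{r^6}+\beta\,\frac{Y}{r^3},\qquad Y=\frac{x^2-y^2}{r^2},
$$

where $T=-\frac12\sum_i\nabla_i^2$. Reversing the ellipticity $\xi$ exchanges $x$ and $y$, so we take $0\le\xi\le45^\circ$. With $\sigma=\sin2\xi$, the parameters of Ref. [1] give $\beta=\sqrt3\,a_{\rm d2}/a_6=28.74\,\sigma$ and

$$
\begin{aligned}
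A={}&1-0.0366(3\cos^2\theta-1)-0.0030(35\cos^4\theta-30\cos^2\theta+3)\\
&-\sigma\,[0.1526+0.0272(7\cos^2\theta-1)]\,Y-0.1243\,\sigma^2\sin^4\theta\cos4\varphi .
\end{aligned}
$$

The angular mean of $A$ is 1. Bounding each term separately gives

$$
A\ge A_-\equiv0.90-0.19\sigma-0.125\sigma^2,\qquad |\sigma\,\partial_\sigma A|\le0.44<4A_- . \tag{1}
$$

Our proofs also cover the isotropic core $A=1$ used in Ref. [2].

Let $E_N$ be the bottom of the spectrum of $H_N$. Molecules at rest and far apart have zero energy, so $E_N\le0$. As in Ref. [3], we call the system self-bound if $E_N<0$.

Rescaling lengths by $\beta$ turns $\beta^2H_N$ into a Hamiltonian with the pair potential

$$
\frac{A}{\beta^4r^6}+\frac{Y}{r^3}. \tag{2}
$$

By Eq. (1), this potential decreases with $\xi$ at every point. A sample that is bound at one ellipticity is therefore bound at all larger ones.

## Droplet Stability

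We first show that the core prevents collapse. Let $d_i$ be the distance from molecule $i$ to its nearest neighbor.

**Theorem 1.** *For all $N\ge2$ and all $\xi$,*

$$
H_N\ge T+\sum_i\Big(\frac{A_-}{2d_i^6}-\frac{4\beta}{d_i^3}\Big)\ge-\frac{8\beta^2}{A_-}N. \tag{3}
$$

*The energy per molecule $e(\xi)=\lim_{N\to\infty}E_N/N$ exists and equals $\inf_NE_N/N$.*

The proof adapts Onsager's smearing argument, which is well known for charges and dipoles [13]. It does not use the kinetic energy, so quantum fluctuations are not needed for saturation.

Equation (3) has two consequences for time-of-flight experiments. Both hold at all times, because energy is conserved.

First, a self-bound cloud cannot be arbitrarily dense. Its mean nearest-neighbor distance is at least $(A_-/8\beta)^{1/3}$. At $\xi=7.1^\circ$ this is about $790\,a_0$, consistent with the measured spacing of $3{,}600(900)\,a_0$ [1].

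Second, it cannot disperse completely. At energy $-\varepsilon N<0$, the expected fraction of molecules with a neighbor within $(8\beta/\varepsilon)^{1/3}$ is at least $\varepsilon A_-/16\beta^2$.

## Onset of Self-Binding

Next, we locate the transition. For $\xi\le2^\circ$, we show that $U$ has no two-body bound state and has a finite scattering length $a_{\rm s}$. This length belongs to the full potential, including its dipolar part. We define

$$
\delta=\frac\beta3-a_{\rm s},
$$

which is $(a_{\rm d2}/\sqrt3-a_{\rm s})/a_6$ in physical units. Let $\xi_*$ be the infimum of the ellipticities at which $\delta>0$.

**Theorem 2.** *There is a critical ellipticity with*

$$
0<\xi_c\le\xi_*<1.9^\circ
$$

*such that $E_N=0$ for every $N$ when $\xi\le\xi_c$, while $e(\xi)<0$ when $\xi>\xi_c$.*

Thus $e(\xi)$ is nonanalytic at $\xi_c$, and the onset of self-binding is a quantum phase transition. The existence of the gas phase is a quantum effect, since classical molecules would bind at any $\xi>0$. The difficulty in proving it is that the attraction is not integrable at long range, so the finite-range results of Ref. [10] do not apply.

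The condition $\delta=0$ is the familiar mean-field instability of a uniform gas [1,7]. Theorem 2 shows that crossing it forces the exact system to bind, with no pseudopotential or Born approximation.

## Droplets Near Threshold

Finally, we bound the binding energy and the number of molecules required.

**Theorem 3.** *There are constants $c,C>0$ such that, for all $\xi_*<\xi\le2^\circ$,*

$$
E_N\le-c\,\delta^3N\qquad\text{whenever}\qquad N\ge C\,\delta^{-9/2}. \tag{4}
$$

The exponent 3 is the one expected from LHY theory, where the energy per molecule at density $n$ has the form $-2\pi\delta n+{\rm const}\times n^{3/2}$. Our trial state is a correlated pancake perpendicular to the repulsive $x$ axis, the orientation also found in Ref. [2]. Its density, thickness and radius scale as $\delta^2$, $\delta^{-3/2}$ and $\delta^{-5/2}$.

Because $E_N$ is nonincreasing in $N$, the onset for $N$ molecules decreases to $\xi_c$ as $N$ grows. Within this model, the onsets of $2.5^\circ$–$3.5^\circ$ reported for about $10^3$ molecules [1–3] therefore lie strictly above the true phase boundary. For large $N$, Eq. (4) guarantees binding once $\delta$ exceeds a constant times $N^{-2/9}$.

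## Conclusions

We have proved that the pair Hamiltonian of microwave-dressed NaCs molecules has a gas phase and a saturated self-bound phase, separated by a sharp transition below $1.9^\circ$. Sufficiently large and cold samples should therefore bind at ellipticities where present ones expand.

Several questions remain open. We have not shown that $\xi_c=\xi_*$, or that the exponents in Eq. (4) are optimal. We have not evaluated $c$, $C$ or a numerical lower bound on $\xi_c$, so we do not predict the onset at $N=1{,}500$. The energy bounds also do not decide between liquid and crystalline order, or between one droplet and several. Non-additive forces, which have been found to matter at short distances for single-microwave shielding [14], lie outside the model.

## Methods

**Conventions.** The symbols $c$ and $C$ denote positive constants that may change between occurrences. They never depend on molecule numbers or on the lengths $L$ and $b$ introduced below. Integrals of $Y/r^3$ are taken over angles first. We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. Since $Y/r^3=\frac13(\partial_x^2-\partial_y^2)r^{-1}$, this function is harmonic for $r>0$, and its Fourier transform is

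$$
\widehat{Y/r^3}=-\frac{4\pi}3+\frac{4\pi}3\,\frac{2k_y^2+k_z^2}{k^2}. \tag{5}
$$

**Saturation bound.** Replace molecule $i$ by a uniform ball of unit mass and radius $d_i/2$, and call the total density $\mu$. The balls are disjoint, so the mean-value property leaves their mutual dipolar energies unchanged. Their self-energies vanish by symmetry. Equation (5) then gives

$$
D\equiv\sum_{i<j}\frac{Y(\mathbf r_{ij})}{r_{ij}^3}\ge-\frac{2\pi}3\int\mu^2=-4\sum_id_i^{-3}.
$$

Also $\sum_{i<j}r_{ij}^{-6}\ge\frac12\sum_id_i^{-6}$. This proves the first inequality in Eq. (3), and minimizing over each $d_i$ proves the second.

Placing two clusters far apart gives $E_{N+N'}\le E_N+E_{N'}$. Fekete's subadditivity lemma completes the proof of Theorem 1. Since $E_1=0$, subadditivity also shows that $E_N$ is nonincreasing.

At negative energy, averages over the state and over $i$ satisfy

$$
\langle d^{-3}\rangle^2\le\langle d^{-6}\rangle\le(8\beta/A_-)\langle d^{-3}\rangle .
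$$

Jensen's inequality gives the stated bound on $\langle d\rangle$. If $P$ is the expected fraction of molecules with $d_i\le d$, Eq. (3) gives $\varepsilon\le8\beta^2P/A_-+4\beta/d^3$. Choosing $d^3=8\beta/\varepsilon$ gives the stated bound on $P$.

**Molecules in a box.** Let $H^0=T+\sum_{i<j}r_{ij}^{-6}$. Let $H^0_\Lambda$ be the same quadratic form for $\nu\ge2$ molecules in a cube $\Lambda$ of side $L$, with Neumann boundary conditions. Following the cell method of Ref. [15], we show that

$$
H_\Lambda^0\ge c\,\nu^2/L^3. \tag{6}
$$

For $\nu=2$ and $L\le1$, the potential alone suffices. For $\nu=2$ and $L>1$, fix $\mathbf r_2$ and let $\bar g$ be the mean of a function $g(\mathbf r_1)$ over $\Lambda$. The part of $\Lambda$ with $r_{12}<1$ has volume between $1/8$ and $4\pi/3$. Hölder's inequality on this set, followed by the scale-invariant Sobolev–Poincaré inequality, gives

$$
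|\bar g|^2\le C\int_{r_{12}<1}|g|^2+C\|g-\bar g\|_6^2\le C\int_\Lambda\big(r_{12}^{-6}|g|^2+|\nabla g|^2\big).
$$

Together with $\|g\|_2^2\le L^3|\bar g|^2+(L/\pi)^2\|\nabla g\|_2^2$, this proves the case $\nu=2$.

For general $\nu$, divide $\Lambda$ into $J=\lfloor(\nu/2)^{1/3}\rfloor^3$ equal cubes, so that $\nu/16\le J\le\nu/2$. Every distribution of the molecules contains at least $(\nu-J)/2\ge\nu/4$ disjoint pairs that share a cube. Each pair contributes at least $cJ/L^3$, and the remaining terms are nonnegative. This proves Eq. (6).

Now let $\psi$ be a real function with $|\psi|\le C$ and zero mean on $\Lambda$, and set $S=\sum_{i\ne j}\psi(\mathbf r_i)\psi(\mathbf r_j)$. Completing the square shows that $S\ge-C\nu$. The normalized constant wave function $\Psi_0$ satisfies

$$
\langle\Psi_0|S|\Psi_0\rangle=0,\qquad \|S\Psi_0\|^2=2\nu(\nu-1)\big(\overline{\psi^2}\big)^2\le C\nu^2 .
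$$

Write a normalized state as $\alpha\Psi_0+\Psi_\perp$. The kinetic gap gives $\|\Psi_\perp\|\le CL\langle T\rangle^{1/2}$, and Eq. (6) gives $\nu\le CL^{3/2}\langle H^0_\Lambda\rangle^{1/2}$. Since $\|\Psi_\perp\|\le1$,

$$
\langle S\rangle\ge-C\nu\big(\|\Psi_\perp\|+\|\Psi_\perp\|^2\big)\ge-CL^{5/2}\langle H_\Lambda^0\rangle. \tag{7}
$$

The final bound also holds for $\nu\le1$, where $S=0$.

**Stability of the gas.** We decompose the dipolar potential into length scales, in the spirit of Ref. [16]. Take a nonzero smooth radial function $\eta$ supported in $r<1/2$. For $\alpha=y,z$, set $\psi_{\alpha,\mathbf w}(\mathbf r)=(\partial_\alpha\eta)((\mathbf r-\mathbf w)/L)$, and define

$$
K_L(\mathbf r-\mathbf s)=L^{-6}\int d^3w\,\big[2\psi_{y,\mathbf w}(\mathbf r)\psi_{y,\mathbf w}(\mathbf s)+\psi_{z,\mathbf w}(\mathbf r)\psi_{z,\mathbf w}(\mathbf s)\big].
$$

Its Fourier transform is $L^2(2k_y^2+k_z^2)|\hat\eta(Lk)|^2$. The constant in Eq. (5) contributes only at $r=0$. We can therefore normalize $\eta$ so that

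$$
\frac{Y}{r^3}=\int_0^\infty\frac{dL}L\,K_L(\mathbf r)\qquad(r>0).
$$

Since $|K_L|\le CL^{-3}$ and $K_L=0$ for $r>L$, the scales $L<1$ contribute at most $Cr^{-6}$ in absolute value.

For $L\ge1$, each $\psi_{\alpha,\mathbf w}$ has zero mean and is supported in the cube of side $L$ centered at $\mathbf w$. Fix which molecules lie in that cube and the positions of all the others, and apply Eq. (7). Integration over $\mathbf w$ counts each term of $H^0$ with weight at most $L^3$. Hence

$$
\sum_{i<j}K_L(\mathbf r_{ij})\ge-CL^{-6}L^{5/2}L^3H^0=-CL^{-1/2}H^0 .
$$

The integral $\int_1^\infty L^{-3/2}dL$ converges, so $D\ge-CH^0$ for all $N$. It follows that

$$
H_N\ge(A_--C\beta)H^0\ge0 \tag{8}
$$

for all sufficiently small $\xi$, uniformly in $N$.

**Zero-energy scattering solution.** Let $0<\xi\le2^\circ$, $\gamma=\beta/6$ and $\tau=\gamma/r$. Then $\gamma<0.335$ and $A>0.88>64\gamma^4$. We construct a solution of $(-\nabla^2+U)f=0$ between two barriers. The upper barrier is

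$$
f_+=\exp\!\big[-(1+Y)\tau-(3-Y)\tau^2\big]\le e^{-2\tau^2}.
$$

On the unit sphere, $\nabla_\Omega^2Y=-6Y$ and $|\nabla_\Omega Y|^2\le4(1-Y^2)$. Therefore

$$
\begin{aligned}
\frac{\gamma^2(-\nabla^2+U)f_+}{\tau^4f_+}
&\ge6+4Y+64\tau^2-[1+Y+2(3-Y)\tau]^2-4(1-Y^2)(1-\tau)^2\\
&=1+2Y+3Y^2-4(1+Y)^2\tau+24(1+Y)\tau^2\\
&\ge(1+Y)^2(1-4\tau+12\tau^2)\ge0 .
\end{aligned}
$$

The existence of a positive supersolution implies $-\nabla^2+U\ge0$, so there is no dimer. It also implies the maximum principle on spherical shells.

For the lower barrier, take $g=1-(\kappa+Y)\tau+\kappa^{3/2}\tau^2$ on $\tau\le2/\kappa$, with $\kappa$ large. In this region,

$$
\gamma^2\tau^{-4}(-\nabla^2+U)g=-2\kappa^{3/2}+O(\kappa)<0 .
$$

Moreover, $g\le1+\ln f_+\le f_+$, and $g<0$ at $\tau=2/\kappa$. Thus $f_-=\max(g,0)$, extended by zero, is a subsolution below $f_+$.

Solve the equation on growing shells with boundary values $f_+$ and pass to a convergent subsequence. This gives an even solution with $f_-\le f\le f_+$. The function $Uf$ is bounded and decays as $r^{-3}$, so interior gradient estimates give

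$$
0\le f\le e^{-2\gamma^2/r^2},\qquad 1-f\le\frac C{1+r},\qquad|\nabla f|\le\frac C{(1+r)^2}. \tag{9}
$$

The constants are uniform for $\xi$ in compact subsets of $(0,2^\circ]$.

Define $a[g]=\frac1{4\pi}\int(|\nabla g|^2+Ug^2)$ for functions with $g-1=O(r^{-1})$ and $\nabla g=O(r^{-2})$ at infinity. Integration by parts shows that the angular mean of $f$ behaves as $1-a[f]/r$, so $a_{\rm s}=a[f]\ge0$. It also shows that $4\pi(a[g]-a[f])$ is the quadratic form of $-\nabla^2+U$ evaluated on $g-f$. Hence $a_{\rm s}=\min_ga[g]$.

By Eq. (2), $a_{\rm s}/\beta$ is nonincreasing in $\xi$. Thus $0<\delta<1$ throughout $(\xi_*,2^\circ]$.

**Estimate of the threshold.** For the isotropic potential $r^{-6}$, the scattering solution is $f_0\propto r^{-1/2}\mathrm K_{1/4}(1/2r^2)$, where $\mathrm K$ is a modified Bessel function. Its scattering length is

$$
\bar a=\frac{\Gamma(3/4)}{2\Gamma(5/4)}=0.6760 .
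$$

As a function of $t=1/r$, it obeys $f_0''=t^2f_0$. Hence $f_0\ge1-\bar at$ by convexity, and $\int t^2f_0^2\,dt\le\int(f_0'^2+t^2f_0^2)\,dt=\bar a$.

We add a d-wave correlation by taking $g=f_0\,[1-Yq(t)]$ with $q=\gamma\min(t,1/\bar a)$. The angular means $\langle Y^2\rangle=4/15$ and $\langle Y\rangle=\langle Y^3\rangle=0$ give

$$
\begin{aligned}
a[g]=\bar a&+\frac4{15}\int_0^\infty f_0^2\Big(q'^2+\frac{6q^2}{t^2}-\frac{12\gamma q}t\Big)dt\\
&+\int_0^\infty t^2f_0^2\,\big\langle(A-1)(q^2Y^2-2qY)\big\rangle\,dt .
\end{aligned}
$$

The bracket in the first integral equals $-5\gamma^2$ for $t<1/\bar a$ and is negative beyond. That term is therefore at most $-4\gamma^2/9\bar a$.

At $\xi=1.9^\circ$, we have $\gamma=0.3175$, $q<0.47$ and $|A-1|<0.12$, so $\langle(A-1)Y^2\rangle\le0.032$. Only the part of $A$ linear in $\sigma$ contributes to $\langle(A-1)Y\rangle$, and its $l=4$ component is orthogonal to $Y$. This gives $|\langle(A-1)Y\rangle|=0.1526\,\sigma\cdot\frac4{15}<0.003$. The second integral is then below $0.007$, and

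$$
a_{\rm s}<0.677-0.066+0.007=0.618<0.634<\beta/3 .
$$

This bound is continuous in $\xi$, so $\xi_*<1.9^\circ$.

**Trial state.** Fix $\xi_*<\xi\le2^\circ$ and a large length $b$. Let $0\le\chi\le1$ be a smooth radial cutoff that equals 1 for $r\le1$ and 0 for $r\ge2$. Set

$$
f_b=1-\chi(2r/b)(1-f),\qquad h=1-f_b^2 .
$$

Then $0\le h\le1$, and $h=0$ for $r\ge b$. Equation (9) gives $h\le C/(1+r)$ and $|\nabla h|\le C/(1+r)^2$, and hence

$$
\int h\le C_0b^2,\qquad\int h^2+\int|\nabla h|\le Cb,\qquad a[f_b]\le a_{\rm s}+C/b. \tag{10}
$$

The last bound holds because, for $r>b/2$, the integrands of $a[f]$ and $a[f_b]$ both equal $\beta Y/r^3+O(r^{-4})$.

Choose a fixed smooth, compactly supported profile $0\le p\le1$, not identically zero, and define

$$
n=\frac1{2C_0b^2},\qquad\zeta(\mathbf r)=n\,p^2\Big(\frac x{b^{3/2}},\frac y{b^{5/2}},\frac z{b^{5/2}}\Big).
$$

Our trial state is the Jastrow state [17] in Fock space whose $N$-molecule component is proportional to

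$$
(N!)^{-1/2}\prod_i\sqrt{\zeta(\mathbf r_i)}\prod_{i<j}f_b(\mathbf r_{ij}).
$$

Basti *et al.* used the same relation between cutoff and density for hard spheres [11]. We replace their cluster expansion by a variance inequality, which also controls the dipolar tail.

**Correlations in the trial state.** The squared wave function is the distribution of a classical repulsive gas with activity $\zeta$. We denote its configurations by $X$ and its expectation by $\mathbb E$. Put

$$
G_{\mathbf r}=\prod_{\mathbf v\in X}f_b^2(\mathbf r-\mathbf v),\qquad M(\mathbf r,\mathbf s,\dots)=\mathbb E[G_{\mathbf r}G_{\mathbf s}\cdots].
$$

Directly from the definition,

$$
\mathbb E\sum_{\mathbf r\in X}\Phi(\mathbf r,X\setminus\mathbf r)=\int d^3r\,\zeta(\mathbf r)\,\mathbb E[G_{\mathbf r}\Phi(\mathbf r,X)]. \tag{11}
$$

In particular, the density is $\rho=\zeta M\le n$. Since $M\ge1-n\int h\ge\frac12$, the mean number $\bar N=\int\rho$ lies between $cb^{9/2}$ and $Cb^{9/2}$, and $\int\rho^2\ge cn\bar N$.

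We use one known result. For a repulsive gas with activity at most $n$, the birth-and-death dynamics has spectral gap at least $1-n\int h$ [18]; nonuniform activities are covered by Theorem 1.27 of Ref. [19]. Here this means

$$
{\rm Var}\,\Phi\le2\int d^3v\,\zeta(\mathbf v)\,\mathbb E\big[G_{\mathbf v}\,|\Phi(X\cup\mathbf v)-\Phi(X)|^2\big]. \tag{12}
$$

This step requires $f\le1$, which Eq. (9) provides. We draw four consequences.

(i) For any function $g$, ${\rm Var}\sum_ig(\mathbf r_i)\le2\int\rho|g|^2$.

(ii) The pair factors are translation invariant. Integrating by parts along a common translation gives $\int g\,\partial_\alpha\rho={\rm Cov}(\sum_ig,\sum_i\partial_\alpha\ln\zeta)$. By (i) and duality, $\int(\partial_\alpha\rho)^2/\rho\le4\int(\partial_\alpha\zeta)^2/\zeta$. With $\nabla_\perp=(\partial_y,\partial_z)$, this gives

$$
\int\frac{|\nabla\rho|^2}\rho\le\frac{C\bar N}{b^3},\qquad\int\frac{|\nabla_\perp\rho|^2}\rho\le\frac{C\bar N}{b^5}.
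$$

(iii) Adding a molecule at $\mathbf v$ changes $G_{\mathbf r}$ by $-h(\mathbf r-\mathbf v)G_{\mathbf r}$. The variances of $G_{\mathbf r}$ and $G_{\mathbf r}G_{\mathbf s}$ are thus at most $Cn\int h^2\le C/b$. By the Cauchy–Schwarz inequality, $M(\mathbf r,\mathbf s)$ and $M(\mathbf r,\mathbf s,\mathbf v)$ differ from the products of their one-point functions by at most $C/b$.

(iv) With $d=|\mathbf r-\mathbf s|$, we have ${\rm Var}(G_{\mathbf r}-G_{\mathbf s})\le Cd/b^2$. To see this, note that adding a molecule changes the difference by

$$
-[h(\mathbf r-\mathbf v)-h(\mathbf s-\mathbf v)]G_{\mathbf r}-h(\mathbf s-\mathbf v)(G_{\mathbf r}-G_{\mathbf s}).
$$

The squared bracket has integral at most $Cd$, by the bound on $h$ for $|\mathbf v-\mathbf r|<2d$ and the bound on $\nabla h$ elsewhere. Also

$$
\mathbb E|G_{\mathbf r}-G_{\mathbf s}|^2\le\mathbb E|G_{\mathbf r}-G_{\mathbf s}|\le nd\int|\nabla h|\le Cd/b .
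$$

Equations (10) and (12) then bound the variance by $Cnd$.

**Energy of the trial state.** By Eq. (11), the kinetic energy is $\frac12\int\mathbb E|\nabla_{\mathbf r}\sqrt{\zeta G_{\mathbf r}}|^2$. The terms of the integrand that contain $\nabla\zeta$ satisfy

$$
M|\nabla\sqrt\zeta|^2+\tfrac12\nabla\zeta\cdot\nabla M=|\nabla\sqrt\rho|^2-\zeta|\nabla\sqrt M|^2\le|\nabla\sqrt\rho|^2 .
$$

By (ii), they contribute at most $C\bar N/b^3$. Applying Eq. (11) to the remaining terms gives $\langle H\rangle\le C\bar N/b^3+I_2+I_3$, where

$$
\begin{aligned}
I_2&=\frac12\iint\zeta(\mathbf r)\zeta(\mathbf s)M(\mathbf r,\mathbf s)\,W(\mathbf r-\mathbf s),\qquad W=|\nabla f_b|^2+Uf_b^2,\\
I_3&=\frac18\iiint\zeta(\mathbf r)\zeta(\mathbf s)\zeta(\mathbf v)M(\mathbf r,\mathbf s,\mathbf v)\,f_b^2(\mathbf s-\mathbf v)\,\nabla h(\mathbf r-\mathbf s)\cdot\nabla h(\mathbf r-\mathbf v).
\end{aligned}
$$

*Three-body term.* Replace $M(\mathbf r,\mathbf s,\mathbf v)f_b^2(\mathbf s-\mathbf v)$ by $M(\mathbf r)M(\mathbf s)M(\mathbf v)$. By (iii), the pointwise error is at most $C/b+h(\mathbf s-\mathbf v)$. Its contribution is at most

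$$
C\bar Nn^2\Big(b+\iint_{s,v<b}\frac{d^3s\,d^3v}{s^2v^2|\mathbf s-\mathbf v|}\Big)\le C\bar Nn^2b\le\frac{C\bar N}{b^3},
$$

since the double integral converges and scales as $b$. By (ii), the factorized term is

$$
\frac18\int\rho\,|h*\nabla\rho|^2\le\frac18\Big(n\int h\Big)^2\int\frac{|\nabla\rho|^2}\rho\le\frac{C\bar N}{b^3}.
$$

*Two-body correlations.* Write $M(\mathbf r,\mathbf s)=M(\mathbf r)M(\mathbf s)+{\rm Cov}(G_{\mathbf r},G_{\mathbf s})$. Split $W=W_0+W_1+W_2$, with

$$
W_1=\frac{\beta Y}{r^3}[\chi(r/b)-\chi(r)],\qquad W_2=\frac{\beta Y}{r^3}[1-\chi(r/b)].
$$

The remainder satisfies $|W_0|\le C(1+r)^{-4}$ and equals $A/r^6$ for $r>b$. Thus

$$
\int W_0=4\pi a[f_b],\qquad\int|W_0|\le C,\qquad\int r^2|W_0|\le Cb .
$$

For each of the three parts, the covariance contributes at most $C\bar N/b^3$ to $I_2$. For $W_0$, this follows directly from (iii).

For $W_1$, we use

$$
2\,{\rm Cov}(G_{\mathbf r},G_{\mathbf s})={\rm Var}\,G_{\mathbf r}+{\rm Var}\,G_{\mathbf s}-{\rm Var}(G_{\mathbf r}-G_{\mathbf s}).
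$$

Since $\int W_1=0$, we have $|W_1*\zeta|\le\|\nabla\zeta\|_\infty\int r|W_1|\le Cn$. The first two variances therefore contribute at most $C\bar Nn/b$. By (iv), the third contributes at most $C\bar Nnb^{-2}\int r|W_1|\le C\bar Nn/b$.

For $W_2$, note that $f_b=1$ on its support and that $W_2(0)=0$. By (i), its contribution is

$$
\frac12\int_{\mathbf k}\hat W_2(\mathbf k)\,{\rm Var}\sum_je^{i\mathbf k\cdot\mathbf r_j}\le\bar N\int_{\mathbf k}|\hat W_2|\le\frac{C\bar N}{b^3}.
$$

The last step holds because $\hat W_2$ is a fixed, bounded, rapidly decaying function of $b\mathbf k$.

*Leading term.* What remains of $I_2$ is $\frac12\int_{\mathbf k}\hat W|\hat\rho|^2$. The function $W_0$ is even, and the Fourier transform of $\chi Y/r^3$ is $O(k^2)$. Equations (5) and (10) therefore give

$$
\hat W(\mathbf k)\le-4\pi\delta+\frac Cb+Cb\,k^2+C\frac{k_\perp^2}{k^2}.
$$

By $\rho\le n$ and (ii), the second and third terms contribute at most $C\bar N/b^3$.

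For the last term, let $\tilde\rho(x,\mathbf k_\perp)$ be the Fourier transform in $y$ and $z$ only. The support of $\rho$ has thickness at most $Cb^{3/2}$, so $|\hat\rho|^2\le Cb^{3/2}\int|\tilde\rho|^2dx$. Using $\int dk_x\,k_\perp^2/k^2=\pi k_\perp$ and (ii), we obtain

$$
\int_{\mathbf k}\frac{k_\perp^2}{k^2}|\hat\rho|^2\le Cb^{3/2}\|\rho\|_2\|\nabla_\perp\rho\|_2\le Cb^{3/2}\,n\bar N\,b^{-5/2}\le\frac{C\bar N}{b^3}.
$$

Collecting all terms,

$$
\langle H\rangle\le-2\pi\delta\int\rho^2+\frac{C\bar N}{b^3}\le-(c\,\delta b-C)\frac{\bar N}{b^3}. \tag{13}
$$

**Fixed molecule number.** Choose $b=R/\delta$, with a constant $R$ so large that Eq. (13) gives $\langle H\rangle\le-\bar N/b^3$. Let $N_0=\lceil2\bar N\rceil$. By (i), ${\rm Var}\,N\le2\bar N$, and hence

$$
\mathbb E[N\,\mathbf 1_{N>N_0}]\le2\,{\rm Var}\,N/\bar N\le4 .
$$

Sectors with $N\le N_0$ have energy at least $E_{N_0}$, which is nonpositive. The other sectors obey Eq. (3). Thus

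$$
E_{N_0}\le\langle H\rangle+32\beta^2/A_- .
$$

Since $\bar N/b^3\ge cR^{3/2}$, increasing $R$ absorbs the last term. This leaves $E_{N_0}\le-c\,\delta^3N_0$ with $N_0\le C\delta^{-9/2}$. For $N\ge N_0$, subadditivity gives $E_N\le\lfloor N/N_0\rfloor E_{N_0}$, which is Eq. (4).

Finally, consider the set of ellipticities at which some $E_N$ is negative. By Theorem 1, this is the set where $e<0$. It is open, because the energy of a fixed trial state is continuous in $\xi$. It is upward closed by Eq. (2), excludes a neighborhood of zero by Eq. (8), and contains $(\xi_*,2^\circ]$ by Eq. (4). It therefore equals $(\xi_c,45^\circ]$ with $0<\xi_c\le\xi_*$, which proves Theorem 2.

In particular $\xi_*>0$, so the constants in Eq. (9), and all those derived from them, are uniform on $(\xi_*,2^\circ]$. This completes the proof of Theorem 3.
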